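# Sharp limits on the re-initialisation of ageing states by temperature cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lasting effect of a temperature cycle on an aged state is studied for an arbitrary landscape of $M$ states with thermally activated dynamics and attempt time $\tau_0$. We prove that a cycle of amplitude $\Delta T$ and duration $t_\Delta$ about $T_m$ is forgotten, up to logarithmic factors, after a time $t_\Delta M^{|\Delta T|/T_m}$ if $\Delta T<0$, and after a time $t_\Delta(Mt_\Delta/\tau_0)^{\Delta T/T_m}$ if $\Delta T>0$. Explicit landscapes attain both laws. Barriers of constant height can thus give a strongly asymmetric response to the two signs of $\Delta T$, whereas symmetric re-initialisation by short cycles requires exponentially many states. This reverses the interpretation that was proposed for the two low temperature phases of a re-entrant ferromagnet.

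PACS numbers: 75.40.Gb, 75.50.Lk

## I. Introduction

A disordered magnet kept at constant temperature ages, and a brief excursion to another temperature may undo this ageing. Such cycles are one of the main sources of information on the barriers in a glassy system.

Jonason and Nordblad [1] applied 10 s cycles to the re-entrant ferromagnet (Fe$_{0.20}$Ni$_{0.80}$)$_{75}$P$_{16}$B$_6$Al$_3$ after ageing it for 3000 s. In the re-entrant spin glass (RSG) phase only positive cycles re-initialised the state. In the ferromagnetic (FM) phase both signs did so, to about the same extent. They concluded that the barriers grow on cooling in the RSG phase and have constant height in the FM phase. Later experiments on other re-entrant ferromagnets were interpreted in terms of pinned domain walls [2].

The usual tool for such conclusions is the single-barrier estimate, by which a time $t_\Delta$ at $T'$ is equivalent to a time $\tau_0(t_\Delta/\tau_0)^{T'/T_m}$ at $T_m$ [3,4]. It is justified for a fixed finite landscape as $T\to0$ [5], a limit in which the number of states plays no part. Effects of many states have been worked out in particular models, notably trees [6,7] and ghost domains [8]. There are also thermodynamic bounds on the acceleration of a driven transition [9]. We know of no bound on the lasting effect of a cycle that holds for every landscape and every aged state.

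In this paper we prove such a bound for both signs of $\Delta T$ and show that it is sharp. We then use it to decide what the symmetric and asymmetric responses of Ref. [1] imply.

## II. Model

We consider one independently relaxing region, with $M$ states of energies $E_x$, and set $k_B=1$. The transition rates are

$$k_{xy}(T)=\Gamma_{xy}\,e^{-(B_{xy}-E_x)/T}.\tag{1}$$

The saddle energies $B_{xy}\ge\max(E_x,E_y)$ and the attempt rates $\Gamma_{xy}\ge0$ are symmetric and independent of temperature, and $\sum_y\Gamma_{xy}\le1/\tau_0$. The allowed moves, those with $\Gamma_{xy}>0$, connect all states. Sums over $x,y$ run over these moves.

If the states are valleys, Eq. (1) describes activation over barriers of constant height. The states may also be the $M=2^n$ configurations of $n$ Ising spins with arbitrary interactions and Metropolis dynamics. The free energies of the valleys may then depend on temperature, even chaotically.

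The protocol is that of Ref. [1]. After a wait time $t_w$ at $T_m$, the region has a distribution $p$, with all $p_x>0$. The temperature then moves monotonically to $T'=T_m+\Delta T$ and monotonically back, in a total time $t_\Delta$. Ramps, holds and jumps are all allowed. The resulting distribution is $p^c$.

A field may now be applied, which shifts each $E_x$ and $B_{xy}$ by at most $bT_m$. Let $P_t=e^{tL}$ be the subsequent evolution at $T_m$. We compare the cycled and the uncycled region through

$$d(t)=\|(p^c-p)P_t\|,\qquad \bar d(t)=\|(p^c-p)R_t\|,\qquad R_t=\frac1t\int_0^\infty e^{-s/t}P_s\,ds .\tag{2}$$

Here $\|\cdot\|$ is the total variation norm, half the sum of absolute values. The distance $d(t)$ does not increase with $t$. It bounds the difference between the two magnetisation curves $m(t)$, in units of the range of $m$. The distance $\bar d(t)$ refers to an observation at an exponentially distributed time of mean $t$.

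The age enters only through the rate of entropy production just before the cycle. With $k_{xy}=k_{xy}(T_m)$ and the fluxes $f_{xy}=p_xk_{xy}$, this rate is

$$\sigma=\sigma[f]=\frac12\sum_{x,y}(f_{xy}-f_{yx})\ln\frac{f_{xy}}{f_{yx}} .\tag{3}$$

It is the rate of decrease of the relative entropy with respect to equilibrium. That relative entropy, with or without the field, is at most

$$D=\ln M+(E_{\max}-E_{\min})/T_m+2b .\tag{4}$$

The mean of $\sigma$ over wait times in $[0,t_w]$ is therefore at most $D/t_w$, as in the theory of locally stationary distributions [10]. For $n$ spins with bounded energy per spin, $D$ is of order $\ln M$.

## III. Results and Discussion

Let $\delta=|\Delta T|/T_m\le1/2$ and $\nu=\min(1,T_m/T')$. Define the recovery time

$$t_R=\begin{cases}t_\Delta\,M^{\delta},&\Delta T<0,\\[2pt] t_\Delta\,(M\,t_\Delta/\tau_0)^{\delta},&\Delta T>0.\end{cases}\tag{5}$$

**Theorem 1.** *Let $K=\sqrt2+e^b(\tfrac32\delta\ln M)^{1/2}$. For every landscape, every $p$, every cycle as above and every $t>0$,*

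$$\bar d(t)\le K\,[\,t_R(\sigma+1/t)\,]^{\nu/2},\tag{6}$$

$$d(t)\le K\,[\,t_R\sigma+(t_R/t)^{1/2}\,]^{\nu/2}+D^{1/2}(t_R/t)^{1/4}.\tag{7}$$

At fixed $b$, and for most wait times, the cycle is thus forgotten when both $t$ and $t_w$ are much larger than $D^3t_R$. No separation of time scales within the landscape is assumed.

*Proof.* Put $\gamma(s)=T_m/T(s)$, so that $\nu\le\gamma\le2$ and $k_{xy}(T(s))=\Gamma_{xy}^{1-\gamma}k_{xy}^\gamma$. We may take $\gamma$ to be a step function, equal to 1 before and after the cycle. The bounds do not depend on the number of steps, and ramps follow by continuity.

*Step 1: the fluxes during the cycle.* We first insert a Metropolis–Hastings acceptance factor [11] that makes the aged state exactly stationary at $T_m$. Let

$$a_{xy}=\min(1,f_{yx}/f_{xy}),\qquad \tilde k_{xy}=k_{xy}(T(s))\,a_{xy}^\gamma .$$

The product $p_x^\gamma\tilde k_{xy}=\Gamma_{xy}^{1-\gamma}\min(f_{xy},f_{yx})^\gamma$ is symmetric. Hence $\tilde k$ obeys detailed balance with the weights $p^\gamma$. Let $q(s)$ evolve under $\tilde k$ from $q(0)=p$. We claim that, for any numbers $0\le V_{xy}\le1$,

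$$\int_0^{t_\Delta}ds\sum_{x,y}q_x\,k_{xy}(T(s))\,V_{xy}\le\Big(t_R\sum_{x,y}f_{xy}V_{xy}\Big)^{\nu}.\tag{8}$$

We follow a norm along the temperature schedule, as in the theory of simulated annealing [12]. Put $w_x=q_x/p_x^\nu$, and define $\alpha\in(1,\infty]$ by $1/\alpha=1-\nu/\gamma$. For finite $\alpha$ this choice gives

$$\|w\|_\alpha^\alpha=\sum_xw_x^\alpha=\sum_xp_x^\gamma\,(q_x/p_x^\gamma)^\alpha .$$

By Jensen's inequality, $\|w\|_\alpha$ cannot increase while $\gamma$ is constant. The same holds for $\max_xq_x/p_x^\gamma$, which covers $\alpha=\infty$. At a change of $\gamma$ we use two elementary facts. Lowering $\alpha$ cannot increase the power mean $M^{-1/\alpha}\|w\|_\alpha$, and raising $\alpha$ cannot increase $\|w\|_\alpha$.

In a negative cycle, $\nu=1$ and initially $w=1$. On the way down $\alpha$ decreases, so $\|w\|_\alpha\le M^{1/\alpha}$. At the lowest temperature $1/\alpha=\delta$. On the way back $\alpha$ increases, so $\|w\|_\alpha\le M^\delta$. Thus $q_x\le M^\delta p_x$ throughout. Since $k_{xy}(T(s))\le k_{xy}$, Eq. (8) follows.

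In a positive cycle, $\nu=1/(1+\delta)$. On the way up $q\le p^\gamma$, because this holds initially, is preserved at constant $\gamma$, and only weakens when $\gamma$ is lowered. Hence $w\le1$ up to and at the highest temperature. On the way back $\alpha$ decreases from $\infty$. Therefore $\|w\|_\alpha\le M^{1/\alpha}$ throughout.

Now put $z_x=\tau_0\sum_yf_{xy}V_{xy}$. From $k_{xy}(T(s))\le\Gamma_{xy}^{1-\nu}k_{xy}^\nu$, $V\le V^\nu$ and Hölder's inequality,

$$p_x^\nu\sum_yk_{xy}(T(s))V_{xy}\le z_x^\nu/\tau_0 .$$

The exponent conjugate to $\alpha$ is $\gamma/\nu$, and $\gamma\le1$. A second use of Hölder's inequality, followed by concavity, gives

$$\frac1M\sum_xw_xz_x^\nu\le\Big(\frac1M\sum_xz_x^\gamma\Big)^{\nu/\gamma}\le\Big(\frac1M\sum_xz_x\Big)^\nu .$$

The integrand in Eq. (8) is thus at most $(M/\tau_0)^{1-\nu}(\sum fV)^\nu$. Since $t_\Delta(M/\tau_0)^{1-\nu}=t_R^\nu$, the claim is proved. For both signs we have also shown that $\max_xw_x\le M^\delta$.

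*Step 2: removing the acceptance factor.* The relative entropy of the modified path measure with respect to the true one is

$$\int_0^{t_\Delta}ds\sum_{x,y}q_x\,k_{xy}(T(s))\,\big(a_{xy}^\gamma\ln a_{xy}^\gamma-a_{xy}^\gamma+1\big).$$

The bracket is at most $(1-a_{xy}^\gamma)^2\le(1-a_{xy}^2)^2$, and we take the last quantity as $V_{xy}$. The inequality $1-u\le\ln(1/u)$ gives $\sum f_{xy}(1-a_{xy})^2\le\sigma$, so that $\sum fV\le4\sigma$. Equation (8) and Pinsker's inequality yield

$$\|p^c-q(t_\Delta)\|\le\sqrt2\,(t_R\sigma)^{\nu/2}.\tag{9}$$

*Step 3: the displacement of an observable.* For positive fluxes $F$ and a function $g$, write $Q_F(g)=\sum_{x,y}F_{xy}(g_y-g_x)^2$. The Cauchy–Schwarz inequality and $2(u-v)^2\le(u+v)(u-v)\ln(u/v)$ give the known speed limit [13]

$$\Big|\sum_{x,y}F_{xy}(g_y-g_x)\Big|\le\big(\tfrac12\,\sigma[F]\,Q_F(g)\big)^{1/2}.\tag{10}$$

We apply it to $F_{xy}=q_x\tilde k_{xy}$, and so need the total entropy production $\Sigma=\int\sigma[F]\,ds$.

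Put $S_q=-\sum q_x\ln q_x$ and $U=-\sum q_x\ln p_x\ge0$. At constant $\gamma$, $\sigma[F]$ is the time derivative of $S_q-\gamma U$. The difference $S_q-U$ vanishes initially and is never positive. Summing over the steps therefore gives

$$\Sigma\le\sum_{\text{steps}}U\,\Delta\gamma .$$

Moreover $\nu U=S_q+\sum q_x\ln w_x\le(1+\delta)\ln M$. The upward steps of $\gamma$ add up to $\delta/(1-\delta)$ in a negative cycle and to $1-\nu=\nu\delta$ in a positive one. In both cases $\Sigma\le3\delta\ln M$.

Let $|g|\le1/2$. We integrate Eq. (10) over the cycle, apply the Cauchy–Schwarz inequality in time, and use Eq. (8) with $V_{xy}=(g_y-g_x)^2$. The result is

$$\Big|\sum_x\big(q_x(t_\Delta)-p_x\big)g_x\Big|\le\big(\tfrac32\delta\ln M\big)^{1/2}\,\big(t_R\,Q_f(g)\big)^{\nu/2}.\tag{11}$$

*Step 4: observables measured at late times.* Take $g=R_t\varphi$ with $|\varphi|\le1/2$. Then $|g|\le1/2$ and $tLg=g-\varphi$.

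Let a superscript $h$ denote quantities in the field, and put

$$p^h_x=p_x\,e^{(E_x-E_x^h)/T_m},\qquad f^h_{xy}=p^h_xk^h_{xy}.$$

The ratio $f^h_{xy}/f_{xy}$ is symmetric and lies between $e^{-b}$ and $e^b$. Hence $\sigma[f^h]\le e^b\sigma$. Also $\sum_xp_x^h\le e^b$. Now

$$Q_{f^h}(g)=\sum_xp_x^h\,\big[L(g^2)-2gLg\big]_x .$$

For the first term we use Eq. (10) together with $Q_{f^h}(g^2)\le Q_{f^h}(g)$. This bounds it by $\frac14\sigma[f^h]+\frac12Q_{f^h}(g)$. In the second term, $-2gLg=2g(\varphi-g)/t\le1/(8t)$. Consequently

$$Q_f(g)\le e^bQ_{f^h}(g)\le e^{2b}\Big(\frac\sigma2+\frac1{4t}\Big).\tag{12}$$

Inserting this in Eq. (11), maximising over $\varphi$ and adding Eq. (9) proves Eq. (6).

*Step 5: a fixed observation time.* For any distribution $\rho$, let $\rho_s=\rho P_s$, and let $H_s\in[0,D]$ be its relative entropy with respect to equilibrium. We use an argument of Shiraishi and Saito [14]. By detailed balance, $H_s-H_{s+r/2}$ is the relative entropy of the joint law $\rho_s(x)P_{r/2}(x,y)$ with respect to $\rho_{s+r/2}(y)P_{r/2}(y,x)$. The $x$ marginals of these laws are $\rho_s$ and $\rho_{s+r}$, so Pinsker's inequality gives

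$$\|\rho_s-\rho_{s+r}\|^2\le\tfrac12(H_s-H_{s+r/2}).$$

The mean of the right side over $s\in[0,t]$ is at most $rD/(4t)$. Now average over an exponentially distributed $r$ of mean $t_1$. The mean over $s$ of $\|\rho_s-\rho_sR_{t_1}\|$ is then at most $\frac12(t_1D/t)^{1/2}$.

We apply this to $\rho=p$ and to $\rho=p^c$. Since $d(t)\le d(s)$ for $s\le t$, and $P_s$ is a contraction that commutes with $R_{t_1}$,

$$d(t)\le\bar d(t_1)+(t_1D/t)^{1/2}.$$

The choice $t_1=(t\,t_R)^{1/2}$ proves Eq. (7). ∎

Apart from detailed balance and the bound on the field, the proof used only the two upper bounds on $k_{xy}(T(s))$ in Step 1. Heat-bath rates obey these up to a factor 2. The theorem therefore holds for them with $t_\Delta$ replaced by $2t_\Delta$.

We next show that neither line of Eq. (5) can be improved by more than a power of $\ln M$.

**Theorem 2.** *Fix the sign of $\Delta T$ and $0<\delta\le1/2$. For every sufficiently large $n$ and every $t_\Delta\ge n^4\tau_0$ there is a landscape, with $2^n\le M\le2^{n+2}$ and $D\le3n$, that has the following property. In zero field, a rectangular cycle applied to the equilibrium state gives $d(t)\ge1/3$ for all $t\le t_R/n^2$.*

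*Proof.* Set $\tau_0=1$, $\theta=2^\delta$ and $\kappa'=n\ln n/t_\Delta$. Let $l$ be the least integer with $\theta^l\ge10$.

We use trees with an exponentially growing density of states, as in Ref. [6]. A vertex at level $j$ of a binary tree has energy $jT'\ln2$. Each tree edge has $\Gamma=1/3$, and its saddle is at the higher of its two energies. The landscape consists of a long arm and a short arm, joined by a gate. The long arm is a complete tree of depth $n$.

- For $\Delta T<0$, the short arm is a complete tree of depth $n-l$. The two roots are joined by an edge with $\Gamma=\kappa'$ and $B=0$.
- For $\Delta T>0$, the short arm is a copy of levels $l,\dots,n$ of the long arm. Each leaf is joined to its copy by an edge with $\Gamma=1/3$, whose saddle lies $T'\ln(1/3\kappa')$ above the leaves.

The stated bounds on $M$ and $D$ hold. By symmetry, the level performs a birth and death process on a line of $N=2n-l+2\le2n$ sites. Let $r$ be the distance from the gate, with $0\le r\le n$ in the long arm and $0\le r\le n-l$ in the short arm.

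At $T_m$, a level has equilibrium weight proportional to $\theta^r$, for either sign of $\Delta T$. The short arm therefore holds a probability of at most $\theta^{-l}\le1/10$.

At $T'$, all levels have the same weight. The rates along the arms are $1/3$, and the gate rate is $\kappa'$. On such a line the Cauchy–Schwarz inequality bounds the relaxation time by $N/4$ times the sum of the inverse rates. For large $n$ this gives

$$\frac N4\Big(3N+\frac1{\kappa'}\Big)\le\frac n{\kappa'}=\frac{t_\Delta}{\ln n}.$$

At the end of the cycle, the distance from the uniform distribution on the levels is thus at most $\sqrt N/(2n)$. The short arm now holds a probability $1/2-o(1)$.

Back at $T_m$, the gate rate is $\kappa=\kappa'$ in the first case and $\kappa=\frac13(3\kappa')^{1+\delta}\le\kappa'$ in the second. Consider the short arm in isolation, with stationary law $\pi_r\propto\theta^r$. Its rates away from the gate are at least $1/3$. Comparing any function $g$ with its value at the far end gives

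$$\operatorname{Var}_\pi g\le n\sum_r(g_{r+1}-g_r)^2\sum_{i\le r}\pi_i\le n^2\sum_r\pi_r(g_{r+1}-g_r)^2 .$$

The relaxation time of the isolated arm is therefore at most $3n^2$.

The expected time spent at $r=0$ before time $t$ is largest for a start at $r=0$. By the spectral decomposition it is at most $t\pi_0+3n^2$, where $\pi_0\le\theta^{l-n}$. The probability of crossing the gate before time $t$ is hence at most

$$\kappa\,(t\,\theta^{l-n}+3n^2).$$

At $t_*=\theta^{n-l}/(10\kappa)$ this equals $1/10+o(1)$. The short arm then still holds a probability of at least $0.45-o(1)$, so $d(t_*)\ge0.35-o(1)$.

Finally, $M\le2^{n+2}$ and $\theta^l<10\,\theta$ give $t_*\ge c\,t_R/(n\ln n)^{3/2}$, with an absolute constant $c>0$. For large $n$ this exceeds $t_R/n^2$. ∎

In these landscapes the cycle refills a metastable valley that ageing has largely emptied, which is a true re-initialisation. The free energy difference between the gate and the far end of the long arm is $n\delta T_m\ln2$ at $T_m$, and it vanishes at $T'$. It is for this reason that cooling, too, can open a passage.

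The two theorems fix the smallest cycle that can affect the response at $t\approx t_w$. Up to terms of order $\ln D$ in the numerators, it is

$$\frac{|\Delta T|}{T_m}=\frac{\ln(t_w/t_\Delta)}{\ln M}\quad(\Delta T<0),\qquad \frac{\Delta T}{T_m}=\frac{\ln(t_w/t_\Delta)}{\ln M+\ln(t_\Delta/\tau_0)}\quad(\Delta T>0).\tag{13}$$

The entropy $\ln M$ enters in the same way for both signs, while the Arrhenius term acts only on heating. In Ref. [1] the existence of a threshold was taken as support for chaos with an overlap between states. Equation (13) shows that any finite region has such a threshold for short cycles, whether or not it is chaotic.

Consider now the asymmetric response of the RSG phase. Take the heating landscape of Theorem 2 at fixed $n$, and let $t_\Delta/\tau_0$ grow, which leaves $D$ unchanged. At $t=t_R/n^2$ the positive cycle gives $d\ge1/3$. By Theorem 1, the negative cycle of the same size and duration gives $d\to0$. Constant barriers can thus produce an arbitrarily strong asymmetry.

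The scale of this effect agrees with the experiment. With $T_m=11$ K, $t_\Delta=10$ s and an assumed $\tau_0=10^{-12}$ s, the Arrhenius factor alone gives $t_R\approx90$ s for $\Delta T=+0.8$ K and $t_R\approx2\times10^3$ s for $\Delta T=+2$ K. The second value is close to $t_w$, and this is the cycle at which almost complete re-initialisation was observed. The asymmetry by itself is therefore not evidence that barriers grow on cooling. The separate evidence from effective wait times in spin glasses [3,4] is unaffected.

In the FM phase, a negative cycle much shorter than $t_w$ changes the response at $t\approx t_w$. By Theorem 1 this requires, up to a power of $D$,

$$M\gtrsim(t_w/t_\Delta)^{T_m/|\Delta T|}.\tag{14}$$

A landscape with fewer states cannot do this, whatever its constant energies, barriers and attempt rates. A description by a few valleys can therefore reproduce the FM result only if these quantities depend on temperature. With enough states the obstacle disappears. By Theorem 2, an equal mixture of the two landscapes is disturbed by cycles of either sign, for times up to at least $t_\Delta M^\delta/n^2$.

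For $t_w/t_\Delta=300$ and $\delta\approx0.18$, the right side of Eq. (14) is about $4\times10^{13}$, the number of configurations of 45 spins. These figures indicate scale only. The logarithmic factors are not negligible at a time ratio of 300, and the 10 s quoted in Ref. [1] excludes the ramps, which count towards $t_\Delta$ here. The theorems also concern finite, independently relaxing regions. They give no bound for an infinite coupled system, and they do not decide whether the RSG phase is an equilibrium phase.

## IV. Conclusions

We have determined, up to logarithmic factors, the longest time for which a temperature cycle can affect an aged landscape of $M$ states. It is $t_\Delta M^{|\Delta T|/T_m}$ for a negative cycle and $t_\Delta(Mt_\Delta/\tau_0)^{\Delta T/T_m}$ for a positive one. The upper bound holds for all landscapes with Arrhenius rates and for any ramps, and binary trees attain it.

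For the re-entrant ferromagnet of Ref. [1], the asymmetric response of the RSG phase is compatible with barriers of constant height. The symmetric response of the FM phase cannot be explained by activation over constant barriers between a few valleys. It requires a large entropy within each relaxing region, and the threshold for negative cycles gives a lower bound on that entropy.
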